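# Estimating persistence intensities up to the diagonal: exact minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Kim and Rinaldo estimated an $s$-Hölder persistence intensity from $n$ diagrams of bounded total $q$-persistence. Their bound omits a strip along the diagonal and weights the error by the $q$-th power of persistence. They left open whether this limitation is intrinsic. We find the minimax rate on the whole domain for every nonnegative power weight. With no weight it is $(\log n/n)^{s/(2s+2+q)}$, and it is attained without knowing $s$. For Čech diagrams and degree-one Vietoris–Rips diagrams of arbitrary random point clouds in the unit ball of $\mathbb R^d$, the unweighted rate is $n^{-s/(2s+2+d)}$, with no logarithm. We also find the minimax rate for expected Betti curves.

## 1. Setting and previous results

Let $\Omega=\{x=(u,v):0\le u<v\le1\}$ and $t=t(x)=v-u$. A *diagram* is a locally finite integer-valued measure on $\Omega$. We observe i.i.d. diagrams $\mu_1,\dots,\mu_n$. Their mean measure is assumed to have a density $p$, the *persistence intensity* [1]. Write $\ell_n=(\log n)/n$.

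**Wu, Kim and Rinaldo [2]** assume that $\int t^q\,d\mu\le M$ almost surely, that $t^qp$ is bounded, and that $p$ is $s$-Hölder. Their main theorem controls the $t^q$-weighted error of a kernel estimator at distance at least twice the bandwidth from the diagonal. The resulting rate is $\ell_n^{s/(2s+2)}$. Their lower bound is $n^{-s/(2s+2)}$ and uses measures with non-integer masses. They obtain no guarantee for the unnormalized Betti curve.

**Pegoraro and Beraha [3]** estimate a weighted intensity such as $t^qp$ on the whole domain, and they allow covariates. Their main theorem assumes bounded total weighted mass. If the weighted intensity is $s$-Hölder with $s\le1$, their rate without covariates is $\ell_n^{s/(2s+2)}$. They prove a matching lower bound in the regression setting.

For $p$ itself, both papers give an error of order $t^{-q}\ell_n^{s/(2s+2)}$, which diverges at the diagonal. Minimax results for other problems appear in [4] (optimal transport loss) and [5] (two-sample testing).

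## 2. New results

Put $B_{u,v}=\Omega\cap([0,u]\times(v,1])$ and $\beta_\mu(u,v)=\mu(B_{u,v})$. For $u\le v$ this is the persistent Betti number, and $\beta_\mu(u,u)$ is the Betti curve. Homology has field coefficients, and infinite bars are discarded. We consider five classes of diagrams.

- $\mathcal T$: diagrams with $\int t^q\,d\mu\le M$, where $q,M>0$.
- $\mathcal B$: diagrams with $\beta_\mu(u,v)\le M(v-u)^{-q}$ for all $u<v$. This class contains $\mathcal T$.
- $\mathcal L$: degree-$k$ sublevel diagrams of 1-Lipschitz functions $[0,1]^d\to[0,1]$, where $0\le k<d$.
- $\mathcal C$: degree-$k$ Čech diagrams of finite subsets $X$ of the unit ball of $\mathbb R^d$, where $1\le k<d$. The filtration is by closed $r$-neighbourhoods $X^r$.
- $\mathcal V$: Vietoris–Rips diagrams of such sets in degree $k=1$, where $d\ge2$. The complex $\mathrm{VR}_r(X)$ consists of the simplices of diameter at most $2r$.

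For the last three classes we set $q=d$. By Lemma 5 they lie in $\mathcal B$, with $M$ depending only on $d$. The point clouds may have any size and any internal dependence.

To allow $p$ to blow up at the diagonal, fix $\gamma\in[0,q]$ and put
$$g=t^\gamma p,\qquad \kappa=q-\gamma .$$
Let $\Sigma(s,H)$ be the set of functions $g$ with $|g|\le H$ such that, for each $x\in\Omega$, some polynomial $\Pi_x$ of degree at most $s$ satisfies
$$|g(y)-\Pi_x(y)|\le H\|y-x\|_\infty^s\qquad(y\in\Omega).$$
Let $\mathcal P(\mathcal D)$ be the set of laws on the class $\mathcal D$ for which $g\in\Sigma(s,H)$.

The model of [2] is $\mathcal T$ with $\gamma=0$. Its assumptions force $p$ to be bounded, because the Taylor polynomials are bounded on a fixed square away from the diagonal and hence on $\Omega$. The case $\gamma=q$ is the covariate-free model of [3] with weight $t^q$.

Let $h_n(t)$ be the solution $h$ of $h^{2s+2}\max(t,h)^\kappa=\ell_n$. Define
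$$a_*=\frac{\kappa s}{2s+2},\qquad h_*=\ell_n^{1/(2s+2+\kappa)},\qquad \rho_n(t)=h_n(t)^s=\min\big\{t^{-a_*}\ell_n^{s/(2s+2)},\,h_*^s\big\}.$$
For $a\ge0$, the minimax risk is
$$\mathfrak R_n(\mathcal D,a)=\inf_{\hat g}\sup_{\mathcal P(\mathcal D)}\mathbb E\sup_\Omega t^a|\hat g-g| .$$
Constants $c,C>0$ depend only on the fixed parameters. All statements are for sufficiently large $n$.

**Theorem 1.**

(a) Given $q,M,\gamma$ and an integer $D\ge1$, there is one estimator $\hat g$ such that, for all $s\in(0,D]$ and $H>0$,
$$\sup_{\mathcal P(\mathcal B)}\mathbb E\sup_{x\in\Omega}\frac{|\hat g(x)-g(x)|}{\rho_n(t(x))}\le C .$$

(b) Let $\mathcal D\in\{\mathcal T,\mathcal B,\mathcal L\}$. There is $\tau_0>0$ such that, uniformly in $\tau\in(0,\tau_0]$,
$$\inf_{\hat g}\sup_{\mathcal P(\mathcal D)}\mathbb E\sup_{t(x)=\tau}|\hat g(x)-g(x)|\ge c\,\rho_n(\tau).$$

(c) For these three classes,
$$\mathfrak R_n(\mathcal D,a)\asymp\begin{cases}\ell_n^{(s+a)/(2s+2+\kappa)},&a<a_*,\\ \ell_n^{s/(2s+2)},&a\ge a_*.\end{cases}$$

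The case $\gamma=0$ answers the question in [2]. No strip needs to be omitted. The weight exponent $q$ can be lowered to $qs/(2s+2)<q/2$ without loss, and no further. The unweighted intensity is uniformly estimable, but the diagonal forces a polynomially slower rate.

**Theorem 2 (point clouds).** Let $\mathcal D\in\{\mathcal C,\mathcal V\}$ and $\gamma<1$, so that $\kappa=d-\gamma$. Then
$$\mathfrak R_n(\mathcal D,a)\asymp\begin{cases}n^{-(s+a)/(2s+2+\kappa)},&a<a_*,\\ \ell_n^{s/(2s+2)},&a\ge a_*.\end{cases}$$

The logarithm disappears in the first case because a point cloud can produce the largest clusters of bars only near the corner $(0,0)$.

**Theorem 3 (Betti numbers).** Let $\gamma<2$ and $\mathcal D\in\{\mathcal T,\mathcal B,\mathcal L\}$. Then
$$\inf_{\hat\beta}\sup_{\mathcal P(\mathcal D)}\mathbb E\sup_{u\le v}|\hat\beta(u,v)-\mathbb E\beta_\mu(u,v)|\asymp\begin{cases}n^{-1/2},&q+\gamma<2,\\ n^{-1/2}\log n,&q+\gamma=2,\\ \ell_n^{(s+2-\gamma)/(2s+2+\kappa)},&q+\gamma>2.\end{cases}$$
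The same rates hold for the Betti curve alone. For $\mathcal C$ and $\mathcal V$ with $\gamma<1$, they hold up to a logarithmic factor.

The estimator in Theorem 1 adapts to $s$ but uses $q$. Adapting to both is impossible.

**Proposition 4.** Let $\mathcal P_1,\mathcal P_2$ be the models $\mathcal P(\mathcal T)$ with parameters $(s_1,q_1)$ and $(s_2,q_2)$, where $\gamma=0$ and $M=H=1$. Then
$$\inf_{\hat p}\sup_{\mathcal P_1\cup\mathcal P_2}\mathbb E\|\hat p-p\|_\infty\ge c\,n^{-s_1/(s_1+2+q_2)} .$$

For the parameters $(1,1)$ and $(2,3)$ this exponent is $1/6$, whereas the separate minimax exponents are $1/5$ and $2/9$.

**Sources of the methods.** Analogous exponents occur in regression with a degenerate design [6]. Our bandwidth rule is a variant of the methods of Lepski and of Goldenshluger and Nemirovski [7]. Bounding persistent Betti numbers by discretization goes back to [8]; see also [9]. For Rips complexes we use the relative neighbourhood graph, as in [10], and the linear bound (2) is due to Goff [11]. Realizing a prescribed bar by points on a circle appears, for degree-one Čech diagrams, in [5].

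## 3. Geometric lemmas

We need a fact about Rips complexes. Order the edges of a finite set $Y\subset\mathbb R^d$ by length, breaking ties arbitrarily. Call $yy'$ *reducible* if both $yz$ and $zy'$ precede it for some $z$. The triangle $yzy'$ then enters at the same scale as $yy'$. By induction on the order,
$$H_1(\mathrm{VR}_r(Y))\text{ is spanned by cycles of irreducible edges.}\tag{1}$$

If $yy'$ is irreducible and $yz$ precedes it, then $\angle zyy'\ge60^\circ$, since otherwise $|z-y'|<|y-y'|$. Each vertex therefore meets at most $C_d$ irreducible edges, and
$$\dim H_1(\mathrm{VR}_r(Y))\le C_d|Y|.\tag{2}$$

**Lemma 5.** Let $0\le u<v\le1$ and $t=v-u$. On $\mathcal L$ we have $\beta_\mu(u,v)\le C_dt^{-d}$. On $\mathcal C$ and $\mathcal V$ we have
$$\beta_\mu(u,v)\le C_d\,t^{-d}\,(t/v).\tag{3}$$

*Proof.* **Functions.** Subdivide $[0,1]^d$ into $O(t^{-d})$ cubes of diameter at most $t/2$. The cubes meeting $\{f\le u+t/2\}$ form a complex lying between that set and $\{f\le v\}$. The map in homology between these sublevel sets therefore has rank $O(t^{-d})$. This rank bounds $\beta_\mu(u,v)$.

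**Čech.** Tile $\mathbb R^d$ by a grid of closed cubes of diameter $t/2$. Let $K$ be the union of the cubes meeting $X^u$, and $K'$ the union of the others. Then $X^u\subset K\subset X^v$. Since $k\ge1$, Mayer–Vietoris shows that $H_k(K\cap K')\to H_k(K)$ is onto.

Each cell of $K\cap K'$ is a face of a cube that touches $K$ and misses $X^u$. Such a cube lies in $X^v\setminus X^u$. Hence
$$\beta_\mu(u,v)\le\dim H_k(K)\le C_dt^{-d}\operatorname{vol}(X^v\setminus X^u).$$
Contracting each Voronoi cell towards its site by the factor $u/v$ gives $\operatorname{vol}X^u\ge(u/v)^d\operatorname{vol}X^v$ (Kneser's classical argument). Thus $\operatorname{vol}(X^v\setminus X^u)\le d(t/v)\operatorname{vol}X^v\le C_dt/v$.

**Rips.** Let $Y\subset X$ be a maximal $t$-separated subset. A nearest-point map sends $\mathrm{VR}_u(X)$ into $\mathrm{VR}_v(Y)$, and it is contiguous to the inclusion in $\mathrm{VR}_v(X)$. By (2),
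$$\beta_\mu(u,v)\le\dim H_1(\mathrm{VR}_v(Y))\le C_dt^{-d}.$$
Apply this preliminary bound to the cloud $Y$ at the scales $v/2$ and $v$. Together with (1), it gives
$$\dim H_1(\mathrm{VR}_v(Y))\le C_dv^{-d}+\#\{\text{irreducible edges of }Y\text{ longer than }v\}.$$

Since degrees are bounded, it suffices to count the endpoints $y$ of these edges. Fix a finite $30^\circ$-net of directions. Assign to $y$ a direction $e$ of the net within $30^\circ$ of one of its long irreducible edges. Then every other $z\in Y$ with $|z-y|\le v$ satisfies $\angle(z-y,e)\ge30^\circ$.

Partition the unit ball into $O(v^{-d})$ cells of diameter at most $v$. Suppose two endpoints $y,z$ have the same cell and the same direction $e$. Both $z-y$ and $y-z$ make an angle of at least $30^\circ$ with $e$, so the projections of $y$ and $z$ on $e^\perp$ are at least $t/2$ apart. There are thus $O((v/t)^{d-1})$ endpoints per cell, which proves (3). ∎

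**Lemma 6.** Each class $\mathcal D$ contains the empty diagram. There are $v_0\in(0,1/4]$ and a measurable function $m$ from $\Omega_0=\{0<u<v\le v_0\}$ to the positive integers such that $m(x)\delta_x\in\mathcal D$ for all $x\in\Omega_0$. We can take $m\ge ct^{-q}$ for $\mathcal T,\mathcal B,\mathcal L$, and $m=1$ for $\mathcal C,\mathcal V$.

*Proof.* Constant functions and one-point clouds give the empty diagram. For $\mathcal T$ and $\mathcal B$, take $m=\lfloor Mt^{-q}\rfloor$ and $v_0=\min(1/4,M^{1/q})$. For the other classes take $v_0=1/4$.

**Functions.** Place $L^d$ cubes of side $4t$ with disjoint interiors in $[0,1]^d$, where $L=\lfloor1/(4t)\rfloor$. Centre a round $k$-sphere of radius $t$ in each cube, and let $Z$ be the union of these spheres. Put $f=\min(u+\operatorname{dist}(\cdot,Z),v)$.

The sublevel set of $f$ at level $r$ is empty for $r<u$. It deformation retracts to $Z$ for $u\le r<v$, and it is the whole cube for $r\ge v$. The diagram is therefore $m\delta_x$, with $m=L^d$ if $k\ge1$ and $m=2L^d-1$ if $k=0$.

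**Čech.** Take $X$ on the sphere of radius $v$ about the origin in $\mathbb R^{k+1}\subset\mathbb R^d$. By orthogonal projection we may work in $\mathbb R^{k+1}$. For $r<v$, $y\in X$, $\lambda>0$ and a unit vector $e$,
$$|\lambda e-y|\le r\iff2\langle e,y\rangle\ge\lambda+(v^2-r^2)/\lambda .$$
The last expression is convex in $\lambda$ and minimal at $\sqrt{v^2-r^2}$. So $X^r$ deformation retracts radially to a union of spherical caps of angular radius $\arcsin(r/v)$. Its $H_k$ vanishes until the caps cover the sphere, and then equals $H_k(S^k)$. For $r\ge v$, the set $X^r$ is star-shaped.

Thus, if $X$ has angular covering radius $\alpha<\pi/2$, its diagram is the single point $(v\sin\alpha,v)$. Start from a fine net and move all its points continuously to one point. Along the way $\alpha$ takes the value $\arcsin(u/v)$.

**Rips.** Take $Y$ on the unit circle. A chord with a point of $Y$ inside its shorter arc is reducible. By (1), the inscribed polygon is the only possible generator, so there is at most one bar $[u_1,v_1)$. If the bar exists, no gap between consecutive points exceeds $\pi$.

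We claim that $v_1\ge\sqrt3/2$. For $r<\sqrt3/2$, all edges and triangles of $\mathrm{VR}_r(Y)$ avoid the centre. The polygon, once present, winds around the centre and so is not a boundary.

Let $\varrho(Y)=u_1/v_1$, with $\varrho(Y)=1$ if there is no bar. Rips diagrams are continuous from the Hausdorff distance to the bottleneck distance [12]. Together with $v_1\ge\sqrt3/2$, this makes $\varrho$ continuous. It tends to $0$ for fine regular polygons and equals $1$ for a single point. As above, it takes the value $u/v$. Now rescale $Y$ by $v/v_1\le1$. ∎

The clouds can be chosen measurably in $x$. Use the first sufficiently fine set in a fixed sequence, and stop its motion when the required value is first reached.

**Lemma 7.** Let $\mathcal D\in\{\mathcal C,\mathcal V\}$. There are finitely many smooth probability densities, compactly supported in $\{0<u<\sqrt{k+1}<v\}$, with the following property. For every small $h$, some random diagram in $\mathcal D$ has intensity $Nh^{-2}\Phi(x/h)$, where $N\ge ch^{-d}$ and $\Phi$ is a convex combination of these densities.

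*Proof.* For $S\subset\{1,\dots,d\}$ write $\xi_S=\sum_{j\in S}\xi_j$. Choose an open ball $U\subset(1,1+1/d)^d$ on which these sums are distinct, and hence in a fixed order. Put $L=\lfloor1/(4\sqrt d\,h)\rfloor$. For $\xi\in U$, consider the grid
$$X=\prod_{j=1}^d 2h\sqrt{\xi_j}\,\{0,1,\dots,L\},$$
which lies in the unit ball.

**Čech.** Let $K_r$ be the cubical filtration of the grid in which a cell with direction set $S$ enters at $r=h\sqrt{\xi_S}$. Then $K_r\subset X^r$.

Each nonempty intersection $F$ of Voronoi cells is a box dual to a grid cell $\sigma$. The centre of $\sigma$ is the point of $F$ nearest to the vertices of $\sigma$, and a closed grid cell meets $F$ exactly when it contains $\sigma$. Hence $F\cap K_r$ and $F\cap X^r$ are both empty before $\sigma$ enters. Afterwards both are star-shaped about its centre. By Mayer–Vietoris, the inclusion $K_r\subset X^r$ induces isomorphisms in homology.

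The diagram therefore has the form
$$\sum_{|S|=k,\ |S'|=k+1}m_{S,S'}\,\delta_{(h\sqrt{\xi_S},\,h\sqrt{\xi_{S'}})} .\tag{4}$$
The multiplicities do not depend on $\xi\in U$, because the order of the filtration is fixed.

Their sum $N$ is the $k$-th Betti number at $r=h\sqrt{k+1}$, where $K_r$ is the $k$-skeleton of the grid. The cells with direction set $\{1,\dots,k+1\}$ are top-dimensional in disjoint parallel flats, so their boundaries are independent. Thus $N\ge L^d$.

**Rips.** At $r=h\sqrt2$ the complex is the grid graph. Every other edge $yy'$ is reducible: take $z$ one grid step from $y$ towards $y'$. So no class is born later. The only edges entering in $(h\sqrt2,h\sqrt3]$ are the diagonals of the 2-cells, and once they have all entered, $H_1=0$. Hence (4) holds with $k=1$, again with fixed multiplicities and $N\ge L^d$.

Finally, draw $\xi$ from a fixed smooth density with compact support in $U$. Each linear map $\xi\mapsto(\xi_S,\xi_{S'})$ is onto $\mathbb R^2$. So $(\sqrt{\xi_S},\sqrt{\xi_{S'}})$ has a smooth density with compact support in the stated region. ∎

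## 4. Upper bounds for the intensity

### Local polynomials fitted away from the diagonal

For dyadic $h\le1/4$, the squares
$$Q=[ih,(i+1)h)\times(lh,(l+1)h],\qquad 0\le i\le l<1/h,$$
cover $\Omega$. Call $Q$ *admissible* if $l\ge i+2$. In that case put $t_Q=(l-i-1)h$ and $v_Q=lh$. Then $t_Q\le t\le3t_Q$ on $Q$, and $Q\subset B_{(i+1)h,\,lh}$.

Write $d\nu=t^\gamma d\mu$, so that $\mathbb E\nu$ has density $g$. On $\mathcal B$, every admissible square satisfies
$$\nu(Q)\le N_Q:=3^\gamma Mt_Q^{-\kappa}.\tag{5}$$
On $\mathcal C$ and $\mathcal V$, (3) lets us multiply $N_Q$ by $t_Q/v_Q$.

Let $Q_h(x)$ be the square containing $x$ if that square is admissible. Otherwise replace its indices $(i,l)$ by a fixed pair $(i',l')$ with $0\le i'\le i\le l\le l'<1/h$ and $l'-i'=2$. In both cases $Q=Q_h(x)$ satisfies
$$\sup_{y\in Q}\|y-x\|_\infty\le3h,\qquad \tfrac13\max(t(x),h)\le t_Q\le\max(t(x),h),\qquad v_Q\ge\tfrac12\max(v,h).\tag{6}$$

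Let $e_1=1,e_2,\dots,e_R$ be an orthonormal basis in $L^2([0,1]^2)$ of the polynomials of degree at most $D$. Let $A$ bound their absolute values on $[-3,3]^2$. Put $e_j^Q(y)=e_j(y/h-(i,l))$ and $\bar\nu=(\nu_1+\dots+\nu_n)/n$. Define
$$\hat c_{Q,j}=h^{-2}\int_Qe_j^Q\,d\bar\nu,\qquad \hat g_h(x)=\sum_{j=1}^R\hat c_{Q,j}\,e_j^Q(x)\quad\text{with }Q=Q_h(x).$$
Near the diagonal this estimator extrapolates. Orthogonal projection reproduces $\Pi_x$, and $\Pi_x(x)=g(x)$. Therefore
$$|\mathbb E\hat g_h(x)-g(x)|\le b_h:=RA^2H(3h)^s .\tag{7}$$

Let $\bar g_Q\le H$ be the average of $g$ over $Q$. By (5), the variable $Z=h^{-2}\int_Qe_j^Q\,d\nu$ satisfies
$$|Z|\le AN_Qh^{-2},\qquad \mathbb EZ^2\le A^2h^{-4}N_Q\,\mathbb E\nu(Q)=A^2h^{-2}N_Q\bar g_Q .$$
For $\lambda>0$ put $W_Q=N_Q\lambda/(nh^2)$. By Bernstein's inequality, with probability at least $1-2Re^{-\lambda}$,
$$|\hat c_{Q,j}-\mathbb E\hat c_{Q,j}|\le2A\big(\sqrt{\bar g_QW_Q}+W_Q\big)\quad\text{for all }j,\tag{8}$$
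with $1$ in place of $A$ when $j=1$.

### Proof of Theorem 1(a)

Take $\lambda=\log(2Rn^5)$. For $Q=Q_h(x)$, let $I_h(x)$ be the closed interval with centre $\hat g_h(x)$ and radius
$$\hat\sigma_Q=2RA^2\Big(\sqrt{(2\hat c_{Q,1}+8W_Q)W_Q}+W_Q\Big).$$
Start from $y=0$. For $h=1/4,1/8,\dots$, as long as $h\ge1/n$, replace $y$ by the nearest point of $I_h(x)$. Define $\hat g(x)$ as the final value, truncated to $[0,n]$. This construction uses neither $s$ nor $H$.

At most $n^2$ squares are involved, so (8) holds for all of them with probability at least $1-n^{-3}$. Work on this event. The case $j=1$ gives $|\hat c_{Q,1}-\bar g_Q|\le\bar g_Q/2+4W_Q$, and so
$$\bar g_Q\le2\hat c_{Q,1}+8W_Q\le3H+16W_Q .$$
It follows that $\mathbb E\hat g_h(x)\in I_h(x)$ and $\hat\sigma_Q\le C(\sqrt{W_Q}+W_Q)$.

After step $h$ we have $|y-g(x)|\le b_h+2\hat\sigma_Q$. A later step $h'<h$ moves $y$ to a point between $y$ and $\mathbb E\hat g_{h'}(x)$. The new error is at most the larger of the old error and $b_{h'}\le b_h$. Truncation does not increase the error once $n\ge H$. So, for every $x$ and every $h$ used,
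$$|\hat g(x)-g(x)|\le C\big(h^s+\sqrt{W_Q}+W_Q\big),\qquad W_Q\le\frac{C\ell_n}{h^2\max(t(x),h)^\kappa}.$$

Choose the dyadic $h\in(h_n(t)/2,h_n(t)]$. It is among those used, because $\ell_n^{1/(2s+2)}\le h_n(t)\le h_*$. Then $W_Q\le Ch^{2s}$, and the error is at most $C\rho_n(t)$.

On the complementary event the error is at most $n+H$. Since $\rho_n\ge n^{-1/2}$, that event contributes $O(n^{-3/2})$ to the expectation. ∎

### Upper bound in Theorem 2

For $a\ge a_*$, use Theorem 1(a) and $t^a\rho_n(t)\le\ell_n^{s/(2s+2)}$.

Now let $a<a_*$, so that $\eta=\kappa-a(2s+2)/s>0$. Put $\theta=\min(\eta,1)$ and
$$h_0=n^{-1/(2s+2+\kappa)},\qquad T=\max(t/h_0,1),\qquad V=\max(v/h_0,1)\ge T .$$
Take $D=\lceil s\rceil$ and $\tilde g(x)=\hat g_h(x)$, where $h=h(x)$ is the largest dyadic number not exceeding $h_0T^{-a/s}$. Then $t^ah^s\le h_0^{s+a}$.

By (6), $t_Q\asymp h_0T$ and $v_Q\ge ch_0V$. The point-cloud form of (5) gives
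$$\frac{N_Q}{nh^{2s+2}}\le C\,T^{-\eta}\,\frac TV\le CV^{-\theta}.$$

The points with $2^i\le V<2^{i+1}$ use squares of side at least $ch_02^{-ia/s}$ inside $[0,C2^ih_0]^2$. There are at most $C4^{i(1+a/s)}$ such squares. Apply (8) to them with $\lambda=z2^{i\theta}$, where $z\ge1$. Then $W_Q\le Czh^{2s}$, so (7) and (8) give $|\tilde g-g|\le Czh^s$. Hence
$$\mathbb P\Big(\sup_\Omega t^a|\tilde g-g|>Czh_0^{s+a}\Big)\le C\sum_{i\ge0}4^{i(1+a/s)}e^{-z2^{i\theta}}\le Ce^{-z}.$$
Integrating over $z$ completes the proof. ∎

## 5. Lower bounds for the intensity

We use two standard facts [13, Theorems 2.2 and 2.5]. Suppose the targets under the laws $P_0,\dots,P_J$ are pairwise at least $\Delta$ apart in a seminorm. Then the minimax risk is at least $c\Delta$ in each of these cases.

- **Fano:** $J\ge2$ and $n\,\mathrm{KL}(P_i,P_0)\le(\log J)/10$ for all $i$.
- **Le Cam:** $J=1$, and either $n\,\mathrm{KL}(P_1,P_0)\le1$ or $n\,\mathrm{TV}(P_1,P_0)\le1/2$.

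Take $v_0$ and $m$ from Lemma 6, and put $\omega=t^{-\gamma}/m$ on $\Omega_0$. For $\mathcal T,\mathcal B,\mathcal L$ we have $\omega\le Ct^\kappa$. For $\mathcal C,\mathcal V$ we have $\omega=t^{-\gamma}$ with $\gamma<1$. In every case $\omega$ is integrable.

Let $g_0(u,v)=c_0\chi(v)$, where $\chi$ is a smooth $[0,1]$-valued cutoff equal to $1$ for $v\le v_0/2$ and to $0$ for $v\ge v_0$. Choose $c_0>0$ so that $g_0\in\Sigma(s,H/2)$ and $c_0\int\omega\le1/4$.

Suppose that $0\le g\le2c_0$ and that $g$ vanishes for $v>v_0$. Define a law $P_g$ as follows. Draw $x$ with sub-probability density $g\omega$ and output $m(x)\delta_x$. With the remaining probability, which is at least $1/2$, output the empty diagram. This law has intensity $t^{-\gamma}g$.

If $0\le\psi\le c_0$ is supported in $\{v\le v_0/2\}$, then the bound $\mathrm{KL}\le\chi^2$ and Cauchy–Schwarz give
$$\mathrm{KL}(P_{g_0+\psi},P_{g_0})\le\frac1{c_0}\int\psi^2\omega+2\Big(\int\psi\omega\Big)^2\le C\int\psi^2\omega .\tag{9}$$

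Fix a smooth $\phi:\mathbb R^2\to[0,1]$ supported in $(-\frac12,\frac12)^2$, with $\phi(0)=1$. By Taylor's theorem and scaling, $h^s\phi((\cdot-z)/h)\in\Sigma(s,C)$ for all $z$ and all $h\le1$. Below, $\varepsilon>0$ is a sufficiently small constant.

### Proof of Theorem 1(b) and (c)

Put $\tau_0=v_0/8$ and $h=h_n(\tau)\le h_*$. For $1\le i\le J=\lfloor v_0/(8h)\rfloor$, let
$$z_i=(ih,ih+\tau),\qquad \psi_i=\varepsilon h^s\phi((\cdot-z_i)/h)\big|_\Omega,$$
and let $\psi_0=0$. The laws $P_{g_0+\psi_i}$ belong to $\mathcal P(\mathcal D)$. Their targets are pairwise at least $\varepsilon h^s$ apart on the line $t=\tau$. By (9),
$$n\,\mathrm{KL}(P_{g_0+\psi_i},P_{g_0})\le C\varepsilon^2nh^{2s+2}\max(\tau,h)^\kappa=C\varepsilon^2\log n .$$
Since $\log J\ge c\log n$, Fano's bound proves (b).

The function $t^a\rho_n(t)$ is maximal at $t=h_*$ if $a<a_*$, and at $t=1$ otherwise. So (a) gives the upper bounds in (c). The lower bounds follow from (b), with $\tau=h_*$ and $\tau=\tau_0$ respectively. ∎

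### Lower bound in Theorem 2

For $a\ge a_*$, use the preceding construction with $\tau=\tau_0$. It applies because $\omega$ is bounded on the supports of the $\psi_i$.

For $a<a_*$, apply Lemma 7 with $h=h_0=n^{-1/(2s+2+\kappa)}$, and put $G=t^\gamma\Phi$. Uniformly in $h$, the function $G$ has bounded derivatives of each order and is supported in a fixed compact subset of $\{0<u<v\}$. Also $\sup t^aG\ge c$, because $\int\Phi=1$. Choose a constant $c_1>0$ with $c_1G\le c_0$, and put
$$\pi=c_1h^{2-\gamma}/N\le Ch^{2+\kappa}.$$

Start from the law $P_{g_0-c_1G(\cdot/h)}$ and move probability $\pi$ from the empty diagram to the random diagram of Lemma 7. This adds $c_1G(\cdot/h)$ to the weighted intensity. The resulting law $P_0$ therefore has target exactly $g_0$.

Define $P_1$ in the same way, but move probability $\pi(1+\varepsilon h^s)$. Its target is
$$g_1=g_0+\varepsilon c_1h^sG(\cdot/h)\in\Sigma(s,H).$$
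The two laws are mixtures of the same three components. Comparing the mixture weights gives
$$n\,\mathrm{KL}(P_1,P_0)\le n(\pi+4\pi^2)\varepsilon^2h^{2s}\le C\varepsilon^2 .$$
Since $\sup t^a|g_1-g_0|\ge c\varepsilon h^{s+a}$, Le Cam's bound applies. ∎

### Proof of Proposition 4

Let $h=n^{-1/(s_1+2+q_2)}$ and $\psi=\varepsilon h^{s_1}\phi((\cdot-(h,3h))/h)$. Let $P_1$ output one point with sub-probability density $1/2-\psi$ on $\Omega$, and the empty diagram otherwise. Then $P_1\in\mathcal P_1$.

Put $m=\lfloor t^{-q_2}\rfloor$. Obtain $P_2$ from $P_1$ by moving probability from the empty diagram to the diagrams $m(x)\delta_x$, with sub-probability density $\psi/m$. The intensity of $P_2$ is the constant $1/2$, so $P_2\in\mathcal P_2$.

The two intensities are $\varepsilon h^{s_1}$ apart, and $\mathrm{TV}(P_1,P_2)\le\int\psi/m\le C\varepsilon/n$. Apply Le Cam's bound. ∎

## 6. Proof of Theorem 3

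For $u\le v$ and measurable $F\ge0$,
$$\int_{B_{u,v}}F(t(x))\,dx\le\int_0^1F(r)\,r\,dr,\tag{10}$$
because the points of $B_{u,v}$ with persistence $r$ have their births in an interval of length $r$. We also use the identity
$$h_*^{s+2-\gamma}=\sqrt{\ell_n}\;h_*^{(2-q-\gamma)/2}.\tag{11}$$
It shows that, in all three cases, $h_*^{s+2-\gamma}$ is at most a constant times the claimed rate.

### Upper bound

It suffices to treat $\mathcal B$. Let $h\in(h_*/2,h_*]$ be dyadic and let $\bar\mu=(\mu_1+\dots+\mu_n)/n$. Define
$$\hat\beta(u,v)=\bar\mu(B_{u,v}\cap\{t>h\})+\int_{B_{u,v}\cap\{t\le h\}}t^{-\gamma}\hat g .$$
By Theorem 1(a) and (10), the second term has expected uniform error at most $Ch^{s+2-\gamma}$.

For the first term, consider a strip $\Gamma=\{\tau<t\le\tau'\}$ with $2\tau\le\tau'\le1$, and put $f_{u,v}(\mu)=\mu(B_{u,v}\cap\Gamma)$. For $u\le v$,
$$B_{u,v}\cap\{t\ge r\}\subset B_{u-r/2,\,u}\cup B_{u,\,u+r/2},$$
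so this set has $\mu$-mass at most $Cr^{-q}$. In particular $f_{u,v}\le C\tau^{-q}$. Ordering each pair of points by persistence and using (10), we get
$$\mathbb Ef_{u,v}^2\le2\,\mathbb E\int_{B_{u,v}\cap\Gamma}\mu\big(B_{u,v}\cap\{t\ge t(x)\}\big)\,d\mu(x)<\sigma^2:=C\int_\tau^{\tau'}r^{1-q-\gamma}\,dr .$$

We now use the bracketing inequality [14, Lemma 3.4.2]. If a class of functions satisfies $\mathbb Ef^2<\sigma^2$ and $|f|\le b$, then
$$\mathbb E\sup_f\Big|\frac1n\sum_if(\mu_i)-\mathbb Ef\Big|\le C\Big(\frac{\mathcal J}{\sqrt n}+\frac{b\mathcal J^2}{\sigma^2n}\Big),\qquad \mathcal J=\int_0^\sigma\sqrt{1+\log N_{[\,]}(\epsilon)}\,d\epsilon,$$
where $N_{[\,]}$ is the $L^2$ bracketing number.

The strip $\Gamma$ is covered by $O(1/\tau)$ sets $B_{w,w}\cap\{t\ge\tau\}$, so $\mu(\Gamma)\le C\tau^{-q-1}$. The function $f_{u,v}$ is monotone in $u$ and in $v$. Rounding both to a grid of mesh $\delta$ therefore gives brackets. The width of each bracket is the mass of a subset of $\Gamma$ of area at most $2\delta$, so its second moment is at most $C\tau^{-q-1-\gamma}\delta$. Thus
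$$N_{[\,]}(\epsilon)\le(2+C\tau^{-q-1-\gamma}\epsilon^{-2})^2 .$$
Since $\sigma\ge c\tau$, we get $\mathcal J\le C\sigma\sqrt{\log(1/\tau)}$. Therefore
$$\mathbb E\sup_{u\le v}\big|(\bar\mu-\mathbb E\mu)(B_{u,v}\cap\Gamma)\big|\le C\Big(\sigma\sqrt{\frac{\log(1/\tau)}n}+\frac{\tau^{-q}\log(1/\tau)}n\Big).\tag{12}$$

If $q+\gamma\ge2$, take $(\tau,\tau')=(h,1)$. Then $\sigma^2\asymp\log n$ when $q+\gamma=2$, and $\sigma^2\asymp h^{2-q-\gamma}$ otherwise. By (11), the first term of (12) has the claimed order.

If $q+\gamma<2$, sum (12) over the dyadic strips $(\tau,2\tau]$ with $\tau\ge h$. Here $\sigma\asymp\tau^{(2-q-\gamma)/2}$, so the first terms sum to $O(n^{-1/2})$.

In every case the second terms contribute at most $Ch^{-q}\ell_n\le Ch^{2s+2-\gamma}\le Ch^{s+2-\gamma}$. This proves the upper bound.

### Lower bound

First let $\mathcal D\in\{\mathcal T,\mathcal B,\mathcal L\}$. For $4r\le w\le v_0/4$, define
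$$\zeta_{w,r}(x)=n^{-1/2}r^{-1-\kappa/2}\,\phi\big((x-(w-r,w+r))/r\big).$$
Its support lies in $B_{w,w}\cap\{r<t<3r\}\cap\{v\le v_0/2\}$, and it misses $B_{w',w'}$ whenever $|w'-w|\ge2r$. Moreover,
$$\zeta_{w,r}\in\Sigma\big(s,\,C(nr^{2s+2+\kappa})^{-1/2}\big),\qquad n\int\zeta_{w,r}^2\,\omega\le C,\qquad \int t^{-\gamma}\zeta_{w,r}\ge c\,n^{-1/2}r^{(2-q-\gamma)/2}.$$
The last integral is the change in the expected Betti curve at $w$. We use the laws $P_{g_0+\psi}$ and the bound (9).

**Case $q+\gamma<2$.** Take $\psi=\varepsilon\zeta_{w,r}$ with $w$ and $r$ fixed. Le Cam's bound gives $cn^{-1/2}$.

**Case $q+\gamma>2$.** Take $r=h_*$ and $\psi_i=\varepsilon\sqrt{\log n}\;\zeta_{4ir,r}$ for $1\le i\le v_0/(16r)$. Then $\psi_i\in\Sigma(s,C\varepsilon)$ and $n\,\mathrm{KL}\le C\varepsilon^2\log n$. By (11), the Betti curves are pairwise at least $c\varepsilon h_*^{s+2-\gamma}$ apart. Apply Fano's bound.

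**Case $q+\gamma=2$.** Let $j_0\asymp\log n$ be the largest integer with $4^{2j_0(2s+2+\kappa)}\le n$, and put $r=4^{-j_0}$. For $1\le i\le J=\lfloor v_0/(16r)\rfloor$, take
$$\psi_i=\varepsilon\sum_{j=j_0}^{2j_0}\zeta_{4ir,\,4^{-j}} .$$
The Hölder constants of the summands form a geometric series, so $\psi_i\in\Sigma(s,C\varepsilon)$. Their supports are disjoint, so $n\,\mathrm{KL}\le C\varepsilon^2j_0$, while $\log J\ge cj_0$.

Each summand raises the expected Betti curve at $4ir$ by at least $c\varepsilon n^{-1/2}$, and leaves it unchanged at $4i'r$ for $i'\ne i$. Fano's bound gives $cn^{-1/2}\log n$.

**Point clouds.** For $\mathcal C$ and $\mathcal V$, use the laws $P_0,P_1$ from the proof of Theorem 2. By Lemma 7, their expected Betti curves at $h_0\sqrt{k+1}$ differ by
$$\varepsilon h_0^s\,\pi N=\varepsilon c_1\,n^{-(s+2-\gamma)/(2s+2+\kappa)} .$$
Le Cam's bound applies. Since $q=d\ge2$, it matches the upper bound up to a logarithmic factor. ∎

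## References

1. F. Chazal and V. Divol. The density of expected persistence diagrams and its kernel based estimation. *J. Comput. Geom.* 10(2), 2019.
2. W. Wu, J. Kim and A. Rinaldo. On the estimation of persistence intensity functions and linear representations of persistence diagrams. AISTATS 2024; arXiv:2310.11982.
3. M. Pegoraro and M. Beraha. Weighted persistence intensity regression. arXiv:2609.01387, 2026.
4. V. Divol and T. Lacombe. Estimation and quantization of expected persistence diagrams. ICML 2021.
5. Y. Han, I. Kim and J. Kim. A two-sample test on weighted persistence intensity functions in topological data analysis. arXiv:2607.20893, 2026.
6. S. Gaïffas. Convergence rates for pointwise curve estimation with a degenerate design. arXiv:math/0410354.
7. A. Goldenshluger and A. Nemirovski. On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* 6, 1997.
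8. D. Cohen-Steiner, H. Edelsbrunner, J. Harer and Y. Mileyko. Lipschitz functions have $L_p$-stable persistence. *Found. Comput. Math.* 10, 2010.
9. H. Edelsbrunner, M. Kahle and S. Kanazawa. Maximum persistent Betti numbers of Čech complexes. arXiv:2409.05241.
10. M. Koyama, F. Mémoli, V. Robins and K. Turner. Computation of degree-1 persistent homology on larger point-clouds using the Reduced Vietoris–Rips filtration. arXiv:2307.16333.
11. M. Goff. Extremal Betti numbers of Rips complexes. arXiv:0910.0040.
12. F. Chazal, V. de Silva and S. Oudot. Persistence stability for geometric complexes. *Geom. Dedicata* 173, 2014.
13. A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
14. A. van der Vaart and J. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.
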